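\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\allowdisplaybreaks

\title{New upper and lower bounds for non-vanishing transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g(m)$ be the least $n$ such that, from any $m$ sets of $n$ integers, one can pick one element per set so that no non-empty subsequence of the chosen elements sums to zero. Goddyn and Tarsi conjectured that $g(m)=m+1$, and Beker recently proved that $g(m)=O(m(\log m)^2)$. We show that
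\[
m\log m\ll g(m)\ll m(\log m)^2e^{-\sqrt{\log\log m}}.
\]
The lower bound disproves the Goddyn--Tarsi conjecture, as well as any linear weakening of it, and comes from a construction with random Bohr sets. The upper bound rests on a compression argument for product sets.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns a zero-sum problem with restricted choices. A \emph{transversal} of sets $A_1,\ldots,A_m\subseteq\Z$ is an element $(a_1,\ldots,a_m)$ of $A_1\times\cdots\times A_m$. It is \emph{non-vanishing} if there is no non-empty $I\subseteq[m]$ with $\sum_{i\in I}a_i=0$. We write $g(m)$ for the least $n$ such that every list of $m$ sets of $n$ integers has a non-vanishing transversal.

If $b_1,\ldots,b_m$ are distinct and $A_i=\{b_j-b_i: j\in[m]\}$, then a transversal describes a map from $[m]$ to itself, and the terms along any cycle of this map sum to zero. Hence $g(m)\geq m+1$. Goddyn and Tarsi conjectured that equality always holds; see \cite[Conjecture 1.2]{alon-ruzsa} and \cite[Problem 6.1]{croot-lev}. Alon and Ruzsa \cite{alon-ruzsa} came within a factor $\exp(O(\sqrt{\log m\log\log m}))$ of this. The best previous upper bound is a recent result of Beker \cite{beker}, who credits its proof to GPT-6 Astra.

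\begin{theorem}[Beker]\label{thm:old}
$g(m)\ll m(\log m)^2$.
\end{theorem}

Our first result improves this by a factor which grows faster than any power of $\log\log m$.

\begin{theorem}\label{thm:upper}
$g(m)\ll m(\log m)^2e^{-\sqrt{\log\log m}}$.
\end{theorem}

Our second result shows that one logarithm is really needed, so that the conjecture of Goddyn and Tarsi is false.

\begin{theorem}\label{thm:lower}
For every sufficiently large $m$, there are $m$ sets of non-zero integers, each of size $\lfloor10^{-8}m\log m\rfloor$, which have no non-vanishing transversal. In particular,
\[
g(m)>10^{-8}m\log m.
\]
All elements of the sets may be taken to have absolute value at most $m(\log m)^2$.
\end{theorem}

We have not tried to optimize the constant. The two theorems do not determine the order of $g(m)$. However, Theorem \ref{thm:lower} is sharp up to a constant factor among sets on which $\varphi(|a|)/|a|$ is not too small on average; see Section \ref{sec:conc}.

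As in \cite{alon-ruzsa,beker}, the upper bound is deduced from an estimate for the least fractional part in a random dilate. The following statement improves the bound $O((\log n)^2/n)$ of \cite{beker}.

\begin{theorem}\label{thm:fract}
Every set $A$ of $n$ non-zero integers satisfies
\[
\int_0^1\min_{a\in A}\{a\theta\}\,d\theta\ll\frac{(\log n)^2}{n}\,e^{-\sqrt{\log\log n}}.
\]
\end{theorem}

Section \ref{sec:outline} recalls what we need from earlier work and reduces our theorems to two propositions. The first is proved in Sections \ref{sec:products} and \ref{sec:nt}, and the second in Sections \ref{sec:bohr} and \ref{sec:modq}; these two parts are independent. The theorems are deduced in Section \ref{sec:together}, and Section \ref{sec:conc} discusses the remaining gap.

\subsection{Notation}

We write $\N$ for the positive integers and $[n]$ for $\{1,\ldots,n\}$. The fractional part of $x$ is $\{x\}$, and its distance to the nearest integer is $\|x\|$. The letters $p,q$ denote primes, $\nu_p$ is the $p$-adic valuation and $\varphi$ is Euler's function. We write $X\cdot Y$ for the product set $\{xy:x\in X,\ y\in Y\}$ and $kT$ for the $k$-fold sumset $T+\cdots+T$. The set of all subsequence sums of $(a_1,\ldots,a_k)$, including the empty sum, is $\Sigma(a_1,\ldots,a_k)$. Logarithms are natural, the constants implied by $\ll$ and $\gg$ are absolute, and $m,n$ are assumed to be sufficiently large in asymptotic statements.

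\section{Outline of the argument}\label{sec:outline}

\subsection{The approach of Alon--Ruzsa and Beker}

For a finite non-empty set $A$ of non-zero integers, put
\[
F(A)=\int_0^1\min_{a\in A}\{a\theta\}\,d\theta.
\]
Both earlier upper bounds start from the following observation.

\begin{lemma}[Alon--Ruzsa \cite{alon-ruzsa}]\label{lm:dilate}
If $F(A_1)+\cdots+F(A_m)<1$, then $A_1,\ldots,A_m$ have a non-vanishing transversal.
\end{lemma}
\begin{proof}
There are an irrational $\theta$ and elements $a_i\in A_i$ with $\sum_i\{a_i\theta\}<1$. Each summand is positive, so $\theta\sum_{i\in I}a_i\notin\Z$ whenever $I\neq\emptyset$.
\end{proof}

For a finite non-empty $A\subseteq\N$, let $D(A)$ be the set of all divisors of elements of $A$, and let $m_A(d)$ be the least multiple of $d$ in $A$. Beker introduced the quantity
\[
H(A)=\sum_{d\in D(A)}\frac{\varphi(d)}{m_A(d)}
\]
and proved the next theorem by a second moment argument. We use it as a black box.

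\begin{theorem}[{Beker \cite[Section 2.2]{beker}}]\label{thm:beker}
For every finite non-empty $A\subseteq\N$,
\[
F(A)\leq\frac{\log H(A)+2-\log\pi}{H(A)}.
\]
\end{theorem}

He then obtained Theorem \ref{thm:old} from the estimate $H(A)\gg|A|/\log|A|$.

\subsection{The upper bound}

We show that this last estimate is never attained.

\begin{proposition}\label{prop:h}
If $n$ is sufficiently large and $A\subseteq\N$ has size $n$, then
\[
H(A)\geq\frac{n}{\log n}\,e^{\sqrt{\log\log n}}.
\]
\end{proposition}

Let $Q$ be the least common multiple of $A$ and let $B=\{Q/a:a\in A\}$. Then $H(A)$ is the expected value of the largest element of $B$ dividing a random integer $J$. Roughly speaking, the bound $n/\log n$ comes from those $J$ which are an element $b\in B$ times a number without small prime factors. We also use those $J$ in which $b$ is accompanied by a further factor $r\leq n$. The difficulty is that different pairs $(b,r)$ can have the same product, so we need lower bounds for the product sets $B\cdot[R]$.

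In this form the problem admits compressions. They let us assume that each element of $B$ has few large prime factors. For such $B$, coincidences $br=b'r'$ are rare when $r$ and $r'$ are comparable in size and are products of about $\frac12\sqrt{\log\log n}$ large primes.

\subsection{The lower bound}

It is known that $F([n])$ has order $(\log n)/n$; this follows from work of Broder, Charikar, Frieze and Mitzenmacher \cite{bcfm}, as explained in \cite{beker}. The logarithm comes from rare dilates with a long gap next to zero. By itself this limits only Lemma \ref{lm:dilate}, since a carefully chosen $\theta$ might do better than a random one, and a non-vanishing transversal need not come from any $\theta$. We deal with both points, first modulo a prime. For large $n$, set
\begin{equation}\label{eq:params}
N=\lceil3n\log n\rceil,\qquad h=\lceil10^6n/\log n\rceil.
\end{equation}

\begin{proposition}\label{prop:cover}
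If $n$ is sufficiently large, there are sets $B_1,\ldots,B_h\subseteq[3N]$ of size $n$, each lying in an interval of $8n+1$ consecutive integers, with the following property. For every prime $q\in(N,2N]$ and every transversal $(b_1,\ldots,b_h)$, the set $\Sigma(b_1,\ldots,b_h)$ meets more than $q/2$ residue classes modulo $q$.
\end{proposition}

The $B_i$ are random translates of random Bohr sets. We show that for \emph{every} non-zero frequency modulo $q$, and for $k$ in a long range, at least $k$ of the dilated sets stay at distance $\gg h/(kn)$ from zero. An inverse theorem then shows that the terms of any transversal can be ordered so that the $k$-th term creates $\gg qh/(kn)$ new subsequence sums. Summing over $k$ gains a factor $\log n$, which is why about $n/\log n$ sets suffice. To return to $\Z$, we add copies of a set of $n$ primes from $(N,2N]$, and then the negatives of all the sets.

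The greedy growth of subset sums goes back to Erd\H{o}s and Heilbronn \cite{erdos-heilbronn} and Olson \cite{olson}. We take two further ideas from Conlon, Fox and Pham \cite{cfp}. One is to apply a Freiman-type theorem to iterated sumsets of almost-periods. The other is to obtain many subset sums in $\Z$ from many subset sums modulo each of the later terms.

\section{Product sets and compression}\label{sec:products}

In this section we reduce Proposition \ref{prop:h} to a statement about product sets of a special kind. For a set $B\subseteq\N$ of size $n$, define
\[
\Psi(B)=\sum_{R}\frac{|B\cdot[R]|}{R},
\]
where $R$ runs over the powers of two with $1\leq R\leq n$.

\begin{lemma}\label{lm:reduction}
Let $A\subseteq\N$ have size $n\geq2$ and least common multiple $Q$, and let $B=\{Q/a:a\in A\}$. Then $H(A)\gg\Psi(B)/\log n$.
\end{lemma}
\begin{proof}
Let $J$ be uniformly distributed in $[M]$, where $M$ is a multiple of $Q$ and of all the moduli which occur below. Let $\beta(J)$ be the largest element of $B$ dividing $J$, or $0$ if there is none. The number $Q/\gcd(J,Q)$ equals a given divisor $d$ of $Q$ with probability $\varphi(d)/Q$, and in that case $Q/a$ divides $J$ exactly when $d\mid a$. Therefore
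\begin{equation}\label{eq:identity}
H(A)=\E[\beta(J)].
\end{equation}
This identity appears in \cite[Appendix B]{beker}, and the choice of primes below is adapted from \cite[Section 5]{beker}.

For $b\in B$, form a set of primes $\cP_b$ as follows. Include all $p\leq n$. In addition, for each $b'\in B$ such that $\nu_p(b')>\nu_p(b)$ for some $p>n$, include one such prime $p$. Fewer than $n$ primes are added in the second step, so Mertens' theorem gives
\begin{equation}\label{eq:mertens}
\prod_{p\in\cP_b}\Bigl(1-\frac1p\Bigr)\geq\Bigl(1-\frac1n\Bigr)^{n}\prod_{p\leq n}\Bigl(1-\frac1p\Bigr)\gg\frac1{\log n}.
\end{equation}

For $u\in B\cdot[n]$, put $\rho(u)=u/\beta(u)$. Then $\rho(u)\leq n$, and $u\in B\cdot[R]$ if and only if $\rho(u)\leq R$. Let $\cE_u$ be the event that $u\mid J$ and $J/u$ has no prime factor in $\cP_{\beta(u)}$. By \eqref{eq:mertens}, we have $\P(\cE_u)\gg1/(u\log n)$.

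Suppose that $\cE_u$ occurs, and write $b=\beta(u)$. We claim that every $b'\in B$ dividing $J$ also divides $u$. For $p\in\cP_b$ we have $\nu_p(b')\leq\nu_p(J)=\nu_p(u)$. So if $b'\nmid u$, then $\nu_p(b')>\nu_p(u)$ for some $p>n$. But $u$ and $b$ have the same valuation at all primes above $n$, so one such prime was placed in $\cP_b$. This contradiction proves the claim.

It follows that $\beta(J)=\beta(u)$ on $\cE_u$. Moreover, $\rho(u)$ is then the part of $J/\beta(J)$ composed of primes at most $n$. Thus $J$ determines $u$, and the events $\cE_u$ are pairwise disjoint. By \eqref{eq:identity},
\[
H(A)\geq\sum_{u\in B\cdot[n]}\beta(u)\P(\cE_u)\gg\frac1{\log n}\sum_{u\in B\cdot[n]}\frac1{\rho(u)}.
\]
Finally, the sum of $1/R$ over the powers of two $R\geq\rho(u)$ is at most $2/\rho(u)$, so $\Psi(B)\leq2\sum_u1/\rho(u)$.
\end{proof}

Call $C\subseteq\N$ \emph{compressed} if $bs/p\in C$ whenever $b\in C$, $p\mid b$ and $s\in[p-1]$. The next lemma is a multiplicative version of the compressions used for sumsets in grids, for instance by Bollob\'as and Leader \cite{bollobas-leader}.

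\begin{lemma}\label{lm:compress}
For every finite non-empty $B\subseteq\N$, there is a compressed set $C$ such that $|C|=|B|$ and $|C\cdot[R]|\leq|B\cdot[R]|$ for all $R\in\N$.
\end{lemma}
\begin{proof}
Among all $C\subseteq\N$ with $|C|=|B|$ which satisfy these inequalities, choose one whose elements have the least sum. Fix $p$ and $s\in[p-1]$, and put $\xi=p/s>1$. Since $p\nmid s$, every positive integer can be written uniquely as $x\xi^i$, where $x\in\N$, $p\nmid x$ and $i\geq0$. For $Y\subseteq\N$ and such an $x$, let
\[
Y_x=\{i\geq0:x\xi^i\in Y\}.
\]
The number $x\xi^i$ is an integer exactly when $s^i\mid x$. Hence $\N_x$ and $[R]_x$ are initial segments of $\{0,1,2,\ldots\}$. In particular, we may define $C'\subseteq\N$ by letting $C'_x$ be the initial segment of size $|C_x|$. Then $|C'|=|C|$.

For $z$ not divisible by $p$, we have
\[
(C\cdot[R])_z=\bigcup_{xy=z}\bigl(C_x+[R]_y\bigr).
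\]
The size of this set is at least the maximum of $|C_x|+|[R]_y|-1$ over the pairs with $xy=z$ for which both sets are non-empty (or zero if there is no such pair). For $C'$ the corresponding union consists of initial segments, so its size equals this maximum. Thus $|C'\cdot[R]|\leq|C\cdot[R]|$ for all $R$.

If $C'\neq C$, then $C'$ has a smaller sum than $C$, contrary to our choice. So every $C_x$ is an initial segment, which says that $b/\xi\in C$ whenever $b\in C$ and $p\mid b$.
\end{proof}

We need only one property of compressed sets.

\begin{lemma}\label{lm:few}
Let $n$ be sufficiently large, let $C$ be a compressed set of size $n$ and let $y\geq\exp(\sqrt{\log n})$. Then every $b\in C$ has fewer than $k=\lceil2\log n/\log y\rceil$ prime factors greater than $y$, counted with multiplicity.
\end{lemma}
\begin{proof}
Otherwise, we can replace $k$ such factors of $b$, one at a time, by any $k$ distinct primes not exceeding $y$, without leaving $C$. Since $k\leq2\sqrt{\log n}+1$, we have $\pi(y)/k>\sqrt y$. We would therefore obtain
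\[
\binom{\pi(y)}{k}\geq\Bigl(\frac{\pi(y)}k\Bigr)^k>y^{k/2}\geq n
\]
distinct elements of $C$, which is impossible.
\end{proof}

\section{Number-theoretic estimates}\label{sec:nt}

We now bound $\Psi$ from below on compressed sets.

\begin{lemma}\label{lm:psi}
If $n$ is sufficiently large and $C$ is a compressed set of size $n$, then
\[
\Psi(C)\geq\tfrac14\,n\exp\bigl(1.04\sqrt{\log\log n}\bigr).
\]
\end{lemma}
\begin{proof}
Write $\lambda=\log\log n$ and set
\[
j=\bigl\lfloor\tfrac12\sqrt\lambda\bigr\rfloor,\qquad\tau=\tfrac32\sqrt\lambda,\qquad y=\exp(e^{-\tau}\log n),\qquad z=n^{1/(2j)}.
\]
By Mertens' theorem,
\[
\sigma:=\sum_{y<p\leq z}\frac1p=\tau-\log(2j)+o(1)=(3+o(1))j.
\]
Let $\cR$ be the set of products of $j$ distinct primes from $(y,z]$, so that $\cR\subseteq[1,\sqrt n]$. Put $W=\sum_{r\in\cR}1/r$. Expanding $\sigma^j$ and removing the terms with a repeated prime, we get
\[
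W\geq\frac1{j!}\Bigl(\sigma^j-\binom j2\sigma^{j-2}\sum_{p>y}\frac1{p^2}\Bigr)\geq\frac{\sigma^j}{2\,j!}.
\]
By Stirling's formula, the right-hand side is $(3e+o(1))^j$. Since $\log(3e)>2.09$, it follows that
\begin{equation}\label{eq:w}
W\geq e^{1.04\sqrt\lambda}.
\end{equation}

Fix $b\in C$, and let $S(b)$ be the set of divisors of $b$ which are products of at most $j$ primes greater than $y$. Lemma \ref{lm:few} applies with $k=\lceil2e^\tau\rceil\leq3e^\tau$, and gives $|S(b)|\leq k^j$. Call $r\in\cR$ \emph{bad for $b$} if there are $s'\in S(b)$ and a divisor $s>1$ of $r$ with $s'/2<s<2s'$. Otherwise call it \emph{good for $b$}.

For a bad $r$, choose a prime $p\mid s$ and write $r=pr_0$ and $s=ps_0$. Here $r_0$ is a product of $j-1$ distinct primes from $(y,z]$, and $s_0$ is one of its $2^{j-1}$ divisors. Once $s'$, $r_0$ and $s_0$ are fixed, the prime $p$ exceeds $y$ and lies in $(x/2,2x)$, where $x=s'/s_0$. By Chebyshev's estimate, the sum of $1/p$ over such primes is $O(1/\log y)$. Hence
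\[
\sum_{r\text{ bad for }b}\frac1r\ll\frac{k^j\,2^{j-1}}{\log y}\cdot\frac{\sigma^{j-1}}{(j-1)!}\ll\frac{(2k)^j}{\log y}\,W.
\]
Now $(2k)^j\leq\exp\bigl(\frac34\lambda+O(\sqrt\lambda)\bigr)$, while $\log y=\exp(\lambda-\tau)$. So the last bound is $o(W)$, uniformly in $b$, and
\begin{equation}\label{eq:good}
\sum_{r\text{ good for }b}\frac1r\geq\frac W2.
\end{equation}

Next, fix $R$ and consider the pairs $(b,r)$ such that $b\in C$, $r\in(R/2,R]$ and $r$ is good for $b$. We claim that their products are distinct. Suppose that $br=b'r'$ for two such pairs with $r\neq r'$, and write $r/r'=s/s'$ in lowest terms. Then $bs=b's'$, so $s'\mid b$. Since also $s'\mid r'$, we have $s'\in S(b)$. Furthermore $s\mid r$, and $s>1$ because $r$ and $r'$ are distinct and have the same number of prime factors. As $1/2<s/s'<2$, this makes $r$ bad for $b$, a contradiction.

The claim gives
\[
\frac{|C\cdot[R]|}{R}\geq\sum_{b\in C}\ \sum_{\substack{R/2<r\leq R\\ r\text{ good for }b}}\frac1{2r}.
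\]
Every $r\in\cR$ lies in $(R/2,R]$ for a power of two $R\leq n$. Summing over $R$ and using \eqref{eq:good}, we obtain $\Psi(C)\geq nW/4$. The lemma follows from \eqref{eq:w}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:h}]
Let $B$ be as in Lemma \ref{lm:reduction}, and let $C$ be the compressed set given by Lemma \ref{lm:compress}. Then $\Psi(B)\geq\Psi(C)$, so Lemmas \ref{lm:reduction} and \ref{lm:psi} yield
\[
H(A)\gg\frac n{\log n}\exp\bigl(1.04\sqrt{\log\log n}\bigr).
\]
For large $n$, the implied constant is absorbed on replacing $1.04$ by $1$.
\end{proof}

\section{Random Bohr sets}\label{sec:bohr}

We turn to the lower bound. In this section we construct the sets of Proposition \ref{prop:cover}. The parameters $N$ and $h$ are those of \eqref{eq:params}; note that $h\leq n$ for large $n$.

\begin{lemma}\label{lm:gaps}
If $n$ is sufficiently large, there are sets $B_1,\ldots,B_h\subseteq[3N]$ of size $n$, each lying in an interval of $8n+1$ consecutive integers, with the following property. For every prime $q\in(N,2N]$, every $r\in[q-1]$ and every integer $k$ with $\sqrt n\leq k\leq h/600$, at least $k$ indices $i\in[h]$ satisfy
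\begin{equation}\label{eq:gap}
\min_{b\in B_i}\Bigl\|\frac{br}q\Bigr\|\geq\frac h{4800kn}.
\end{equation}
\end{lemma}
\begin{proof}
For $\alpha\in\R/\Z$, let
\[
Z(\alpha)=\{z\in\Z:0\leq z\leq8n,\ \|z\alpha\|\leq1/8\}.
\]
Some arc of length $1/8$ contains $z\alpha$ for at least $n+1$ values $z\in\{0,\ldots,8n\}$. Subtracting the least of these values from each of them shows that $|Z(\alpha)|>n$. Choose $\alpha_i\in\R/\Z$ and $x_i\in[2N]$ uniformly at random, all independently, and let $B_i$ consist of the $n$ smallest elements of $x_i+Z(\alpha_i)$.

Fix $q,r,k$ as in the statement, and put $\theta=r/q$ and $S=\lceil576kn/h\rceil$. Then $S\leq600kn/h\leq n$. We claim that, with probability at least $S/(32n)$ over the choice of $\alpha_i$, there is an $s\in[S]$ such that
\begin{equation}\label{eq:clump}
\|zs\theta\|\leq\tfrac14\qquad\text{for all }z\in Z(\alpha_i).
\end{equation}
If $\|s\theta\|\leq1/(32n)$ for some $s\in[S]$, then \eqref{eq:clump} holds for this $s$ whatever $\alpha_i$ is. Otherwise, the points $\theta,2\theta,\ldots,S\theta$ of $\R/\Z$ are more than $1/(32n)$ apart. The arcs of radius $1/(64n)$ around them are then disjoint and have total measure $S/(32n)$. If $\alpha_i$ lies in the arc around $s\theta$, then every $z\in Z(\alpha_i)$ satisfies
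\[
\|zs\theta\|\leq\|z\alpha_i\|+z\|\alpha_i-s\theta\|\leq\tfrac18+\tfrac18.
\]
This proves the claim.

Condition on such an $\alpha_i$ and fix a corresponding $s$. Since $s\leq n<q$, the residue $sr$ is non-zero modulo $q$. Hence at least $q/4-1$ residue classes $x$ satisfy $\|xs\theta\|\geq3/8$. Every class has a representative in $[2N]$, so $\|x_is\theta\|\geq3/8$ with probability at least $(N/4-1)/(2N)\geq1/9$. When this happens, \eqref{eq:clump} gives $\|bs\theta\|\geq1/8$ for every $b\in B_i$, and so
\[
\|b\theta\|\geq\frac1{8s}\geq\frac1{8S}\geq\frac h{4800kn}.
\]

Thus each index satisfies \eqref{eq:gap} with probability at least $S/(288n)\geq2k/h$, independently of the others. By the Chernoff bound, the probability that fewer than $k$ indices do so is at most $e^{-k/4}\leq e^{-\sqrt n/4}$. There are at most $4N^2h$ triples $(q,r,k)$, so a union bound completes the proof.
\end{proof}

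\section{Subset sums modulo a prime}\label{sec:modq}

For $X\subseteq\Z/q\Z$ and $a\in\Z/q\Z$, write
\[
\partial_X(a)=|(X+a)\setminus X|.
\]
We have $\partial_X(-a)=\partial_X(a)$ and $\partial_X(a+b)\leq\partial_X(a)+\partial_X(b)$. Our aim is to show that all elements with small $\partial_X$ are close to zero in a common dilate. We use the following classical theorem; see also \cite{css} for its statement and later refinements.

\begin{theorem}[Freiman \cite{freiman}]\label{thm:freiman}
Let $q$ be prime, and let $Y\subseteq\Z/q\Z$ satisfy $|Y|<q/35$ and $|2Y|\leq2.4|Y|-3$. Then $Y$ is contained in an arithmetic progression with at most $|2Y|-|Y|+1$ terms.
\end{theorem}

\begin{lemma}\label{lm:inverse}
Let $q$ be prime, let $D\in\N$, and let $X\subseteq\Z/q\Z$ satisfy $10^8D^5\leq|X|\leq q/2$. Then there is an $r\in[q-1]$ such that $\|ar/q\|\leq27D/q$ for all $a$ with $\partial_X(a)\leq D$.
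\end{lemma}
\begin{proof}
Let $T=\{a:\partial_X(a)\leq D\}$. This set is symmetric and contains $0$. We may assume that $T\neq\{0\}$, so $|T|\geq3$. Put $K=\lfloor|X|/(3D)\rfloor$, and note that $K\geq|X|/(6D)$.

We first show that the sumsets of $T$ grow at most linearly. Every $a\in KT$ has $\partial_X(a)\leq KD\leq|X|/3$, and hence $|X\cap(X+a)|\geq2|X|/3$. Since $\sum_a|X\cap(X+a)|=|X|^2$, we obtain
\[
|KT|\leq\tfrac32|X|<q.
\]
For $k\in[K]$, let $\ell=\lfloor K/k\rfloor\geq K/(2k)$. Then $\ell(kT)\subseteq KT$, so the Cauchy--Davenport theorem gives $\ell(|kT|-1)\leq\frac32|X|$. Therefore
\begin{equation}\label{eq:linear}
|kT|\leq1+\frac{3k|X|}K\leq19kD\qquad\text{for all }k\in[K].
\end{equation}

Next we find a sumset with small doubling. Let $I$ be the least integer with $1.2^I\geq23D$. Since $2<1.2^4$, we have $2^{I-1}\leq(23D)^4$, and in particular $2^I\leq K$. Suppose that $|2kT|>2.4|kT|-3$ for all $k\in\{1,2,4,\ldots,2^{I-1}\}$. Then the quantity $|kT|-\frac{15}7$ is multiplied by more than $2.4$ at each doubling of $k$, so
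\[
|2^IT|>\tfrac67\cdot2.4^I\geq\tfrac67\cdot23\cdot2^ID>19\cdot2^ID.
\]
This contradicts \eqref{eq:linear}. Hence there is a $k\leq(23D)^4$ with $|2kT|\leq2.4|kT|-3$.

As $q\geq2\cdot10^8D^5$, we have $|kT|\leq19\cdot23^4D^5<q/35$. By Theorem \ref{thm:freiman}, the set $kT$ lies in a progression with at most $1.4|kT|\leq M$ terms, where $M=27kD$. Note that $M<q/3$. Let $r$ be the inverse of the common difference modulo $q$. Since $0\in kT$, multiplication by $r$ sends every element of $kT$ to a class with a representative in $[-M,M]$.

Finally, let $a\in T$, and let $w\in[-M,M]$ represent $ar$. Suppose that $|kw|>M$, and take the least $i\in[k]$ with $|iw|>M$. Then $M<|iw|\leq2M<q-M$, so $iar$ has no representative in $[-M,M]$. This is impossible because $ia\in kT$. Hence $|w|\leq M/k=27D$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
Take the sets from Lemma \ref{lm:gaps}. Fix a prime $q\in(N,2N]$ and a transversal $(b_1,\ldots,b_h)$, and work in $\Z/q\Z$. Put $k_1=\lfloor h/600\rfloor$ and $X_0=\{0\}$. For $k=1,\ldots,k_1$ in turn, choose an unused index $i$ which maximizes $\partial_{X_{k-1}}(b_i)$. Call the maximum $D_k$, and set
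\[
X_k=X_{k-1}\cup(X_{k-1}+b_i).
\]
Then $|X_k|=|X_{k-1}|+D_k$, and $X_k$ consists of subsequence sums of the transversal. Suppose for a contradiction that $|X_{k_1}|\leq q/2$.

By Lemma \ref{lm:gaps} with $r=1$ and $k=k_1$, at least $k_1$ of the $b_i$ are non-zero modulo $q$. So a non-zero term is available at every step. A non-empty proper subset of $\Z/q\Z$ is not invariant under a non-zero translation, and hence $D_k\geq1$ and $|X_{k-1}|\geq k$ for all $k\in[k_1]$.

We claim that
\begin{equation}\label{eq:increment}
D_k\geq\frac{hq}{130000\,kn}\qquad\text{whenever }n^{0.9}\leq k\leq k_1.
\end{equation}
The right-hand side is at most $q/k<n^{1/6}$, so we may assume that $D_k\leq n^{1/6}$. Then $10^8D_k^5\leq n^{0.9}\leq|X_{k-1}|$. Lemma \ref{lm:inverse} gives an $r\in[q-1]$ such that $\|b_ir/q\|\leq27D_k/q$ for every index $i$ which is unused before step $k$. Only $k-1$ indices have been used, so some unused index satisfies \eqref{eq:gap} for this $r$ and $k$. Therefore
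\[
\frac h{4800kn}\leq\frac{27D_k}q,
\]
which implies \eqref{eq:increment}.

Summing \eqref{eq:increment} and recalling that $h\geq10^6n/\log n$, we obtain
\[
|X_{k_1}|\geq\frac{hq}{130000\,n}\sum_{n^{0.9}\leq k\leq k_1}\frac1k=\frac{hq}{130000\,n}\Bigl(\frac1{10}+o(1)\Bigr)\log n\geq\Bigl(\frac{10}{13}+o(1)\Bigr)q.
\]
For large $n$ this exceeds $q/2$, a contradiction.
\end{proof}

\section{Putting everything together}\label{sec:together}

We begin with the two upper bounds.

\begin{proof}[Proof of Theorem \ref{thm:fract}]
Passing to a subset of $A$ can only increase $F$, and $F(-A)=F(A)$. So we may replace $A$ by a set $A'$ of $\lceil n/2\rceil$ positive integers. By Theorem \ref{thm:beker},
\[
F(A)\leq\frac{1+\log H(A')}{H(A')}.
\]
The function $(1+\log x)/x$ is decreasing on $[1,\infty)$, so the result follows from Proposition \ref{prop:h}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
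Let $n=\lceil Cm(\log m)^2e^{-\sqrt{\log\log m}}\rceil$, where $C$ is a large constant. For large $m$ we have $m\leq n\leq m^2$. Theorem \ref{thm:fract} then shows that every set $A$ of $n$ non-zero integers has $F(A)\ll1/(Cm)$, which is less than $1/m$ for a suitable $C$. Any set of $n+1$ integers contains $n$ non-zero ones, so Lemma \ref{lm:dilate} gives $g(m)\leq n+1$.
\end{proof}

It remains to transfer Proposition \ref{prop:cover} to the integers.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $n=\lfloor10^{-8}m\log m\rfloor$, define $N$ and $h$ by \eqref{eq:params}, and take $B_1,\ldots,B_h$ from Proposition \ref{prop:cover}. By the prime number theorem, the interval $(N,2N]$ contains $(3+o(1))n$ primes. Let $\cQ$ be a set of $n$ of them. Consider the list $\mathcal L$ of $15h$ sets which consists of two copies of each $B_i$ and $13h$ copies of $\cQ$.

We claim that the subsequence sums of any transversal of $\mathcal L$ omit at most $6hN$ elements of $[13hN]$. Let $Y_0$ be the set of subsequence sums of the $2h$ terms chosen from the copies of the $B_i$, so that $Y_0\subseteq[0,6hN]$. For each $q\in\cQ$, Proposition \ref{prop:cover} shows that $Y_0$ is a sum of two sets which each meet more than half of the classes modulo $q$. Hence $Y_0$ meets every class modulo $q$.

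Let $q_1,\ldots,q_{13h}$ be the terms chosen from the copies of $\cQ$, and put $Y_j=Y_{j-1}\cup(Y_{j-1}+q_j)$. In each class modulo $q_j$, adding $q_j$ to the largest element of $Y_{j-1}$ gives a number outside $Y_{j-1}$. So $|Y_j|\geq|Y_{j-1}|+q_j$. Writing $P=q_1+\cdots+q_{13h}$, we obtain
\[
|Y_{13h}|\geq P+1,\qquad Y_{13h}\subseteq[0,P+6hN].
\]
Thus $Y_{13h}$ omits at most $6hN$ integers of the last interval. Since $P>13hN$, the claim follows.

Now take the $30h$ sets consisting of those in $\mathcal L$ and their negatives, and consider any transversal. Apply the claim to its positive terms and to the absolute values of its negative terms. Since $2\cdot6hN<13hN$, there is a $w\in[13hN]$ such that some of the positive terms sum to $w$ and some of the negative terms sum to $-w$. Together these form a non-empty subsequence with sum zero.

Finally, $30h=(0.3+o(1))m$, so we may pad the list with copies of $\cQ$ until it has $m$ sets. This does not create a non-vanishing transversal. Every set has size $n$, and every element has absolute value at most $3N\leq m(\log m)^2$.
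\end{proof}

\section{Concluding remarks}\label{sec:conc}

Our bounds on $g(m)$ differ by a factor of $(\log m)e^{-\sqrt{\log\log m}}$. This gap disappears if the elements are weighted suitably. For a finite set $A$ of non-zero integers, let
\[
\Phi(A)=\sum_{a\in A}\frac{\varphi(|a|)}{|a|}.
\]

\begin{proposition}\label{prop:sharp}
There are absolute constants $c,C>0$ such that the following hold for all sufficiently large $m$.
\begin{enumerate}
\item Any finite sets $A_1,\ldots,A_m\subseteq\Z\setminus\{0\}$ with $\Phi(A_i)\geq Cm\log m$ for all $i$ have a non-vanishing transversal.
\item There are finite sets $A_1,\ldots,A_m\subseteq\Z\setminus\{0\}$ with $\Phi(A_i)\geq c|A_i|\geq c^2m\log m$ for all $i$ which have no non-vanishing transversal.
\end{enumerate}
\end{proposition}
\begin{proof}
The first part is a direct consequence of Beker's work. For $A\subseteq\N$, the terms with $d\in A$ in the definition of $H(A)$ show that $H(A)\geq\Phi(A)$. In each $A_i$, the elements of one sign contribute at least half of $\Phi(A_i)$. Hence Theorem \ref{thm:beker} gives $F(A_i)<1/m$ when $C$ is large, and Lemma \ref{lm:dilate} applies.

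For the second part, take the sets constructed for Theorem \ref{thm:lower}. Clearly $\Phi(\cQ)\geq n/2$. Each $B_i$ consists of $n$ out of $8n+1$ consecutive integers and lies in $[3N]$. Since $a/\varphi(a)\leq\sum_{d\mid a}1/\varphi(d)$, we have
\[
\sum_{a\in B_i}\frac a{\varphi(a)}\leq\sum_{d\leq3N}\frac1{\varphi(d)}\Bigl(\frac{8n+1}d+1\Bigr)\ll n.
\]
The Cauchy--Schwarz inequality now gives $\Phi(B_i)\gg n$.
\end{proof}

Recall that $\varphi(a)/a\gg1/\log\log a$ for large $a$. So among sets whose elements have absolute value at most $m^K$, for a fixed $K>1$, the order of the size needed to force a non-vanishing transversal lies between $m\log m$ and $m\log m\log\log m$.

For arbitrary sets, our method cannot lower the exponent $2$ in Theorem \ref{thm:upper}. Indeed, Beker \cite[Appendix B]{beker} constructs sets of size $n$ with $H(A)\leq n/(\log n)^{1-o(1)}$, so the gain in Proposition \ref{prop:h} cannot be replaced by a fixed positive power of $\log n$. We expect the lower bound to give the correct order, but we have not been able to prove this.

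\begin{question}
Is $g(m)\ll m\log m$?
\end{question}

By Lemma \ref{lm:dilate}, a positive answer would follow if every set of $n$ positive integers satisfied $F(A)\ll(\log n)/n$. Determining the largest possible value of $F(A)$ is a problem posed in \cite{beker}.

\section{AI statement}

The arguments and text of this paper were produced by an AI model (Claude). They have not been refereed.

\end{document}
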